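\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}

\title{Cliques in generalized Paley graphs of prime order and character sums below the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of Blokhuis and Sziklai, the subfield accounts for the maximum cliques in Paley graphs of square order and in their semiprimitive generalizations. For the $d$-Paley graph of prime order $p$, where there is no subfield, Hanson and Petridis bounded the clique number by about $\sqrt{p/d}$. We improve this to $O_\eps\big(\sqrt{p\log\log p}/d^{3/2-\eps}\big)$ for all primes $p$ and all $d\le p^{\delta(\eps)}$, and we obtain a corresponding bound for dense bipartite subgraphs. The same method shows that for arbitrary sets $A,B\subset\F_p$ with $|A|\ge p^{1/4+\eps}$ and $|B|\ge p^{1/2-\delta}$, the power saving predicted by the Paley graph conjecture holds for all but $p^{O(\delta/\eps)}$ multiplicative characters.
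\end{abstract}

\maketitle

\section{Introduction}

In what follows, $p$ is an odd prime and $\F_q$ is the field with $q$ elements. Multiplicative characters are extended by $\chi(0)=0$. Constants implied by $O$ and $\ll$ are absolute unless a subscript indicates otherwise.

Van Lint and MacWilliams \cite{vLM78} conjectured, and Blokhuis \cite{Blo84} proved, that $\F_q$ is the only $q$-element subset of $\F_{q^2}$ which contains $0,1$ and has only squares as differences. Sziklai \cite{Szi99} did the same for $d$-th powers when $d\mid(q+1)$. Asgarli and Yip \cite{AY22} then found a more flexible approach, which combines a theorem of finite geometry with a character sum estimate. In all these results, a subfield is the only reason for a clique to reach the square root of the order of the graph. The question behind them is how far the clique number drops when there is no subfield. We study this question over prime fields.

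\begin{defn}
Let $d\ge2$ and $p\equiv1\pmod{2d}$, and let $H$ be the subgroup of index $d$ in $\F_p^*$. The \emph{generalized Paley graph} $GP(p,d)$ has vertex set $\F_p$, and $x,y$ are adjacent when $x-y\in H$. The size of its largest clique is denoted by $\omega(GP(p,d))$.
\end{defn}

Hanson and Petridis \cite{HP21} improved the trivial bound $\omega(GP(p,d))\le\sqrt p$ to $\sqrt{p/d}+1$. For $d<p^{1/7}$ we know of no published bound of a smaller order of magnitude. Our first main result essentially cubes their saving.

\begin{thm}\label{main}
For every $\eps>0$ there is $\delta>0$ such that, whenever $2\le d\le p^\delta$ and $p\equiv1\pmod{2d}$,
\[
\omega(GP(p,d))\ll_\eps\frac{\sqrt{p\log\log p}}{d^{3/2-\eps}}.
\]
\end{thm}

A version with explicit exponents is given in Theorem~\ref{explicit}. The proof does not need all differences to lie in $H$, and our second result rules out dense bipartite subgraphs of comparable size.

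\begin{thm}\label{mixing}
For every $\eps>0$ there is $\delta>0$ with the following property. Let $H\subset\F_p^*$ be a subgroup of index $d$, where $\log p\le d\le p^\delta$. If $A,B\subset\F_p$ are nonempty and $|A|\ge\sqrt p/d^2$, then
\[
\bigg|\frac{\#\{(a,b)\in A\times B:b-a\in H\}}{|A||B|}-\frac1d\bigg|\ll_\eps\bigg(\frac{\sqrt p}{d^{3/2-\eps}|B|}\bigg)^{1/4}.
\]
\end{thm}

Our third result replaces the characters that are trivial on $H$ by an arbitrary family of characters.

\begin{thm}\label{chars}
Let $0<\eps\le1/4$ and let $p$ be sufficiently large in terms of $\eps$. Let $A,B\subset\F_p$ with $|A|\ge p^{1/4+\eps}$, and let $\Psi$ be any set of $N\ge(\log p)^2$ nontrivial multiplicative characters of $\F_p$. Then
\[
\frac1N\sum_{\chi\in\Psi}\sum_{b\in B}\bigg|\sum_{a\in A}\chi(b-a)\bigg|\ll|A|\,|B|^{3/4}p^{1/8}N^{-\eps/24}.
\]
\end{thm}

Weil's bound gives this inequality without the factor $N^{-\eps/24}$, and it is then trivial for $|B|\le\sqrt p$. That is the square-root barrier. Theorem~\ref{chars} crosses it with no structural assumption on $A$, $B$ or $\Psi$.

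These theorems give nothing new for a fixed $d$ or for a single prescribed character. In particular, they do not improve the clique bound for the Paley graph $GP(p,2)$.

Section~\ref{background} reviews earlier work and draws consequences from the theorems. Section~\ref{tools} develops the two tools, one about cross-ratios and one about hypergeometric character sums. The results on cliques and dense subgraphs are proved in Section~\ref{cliques}, and Theorem~\ref{chars} is proved in Section~\ref{families}.

\section{Background and overview of the paper}\label{background}

\subsection{Cliques in generalized Paley graphs}
Hanson and Petridis used Stepanov's method to prove the following inequality for a proper subgroup $H$ of $\F_p^*$.

\begin{thm}[\cite{HP21}]
If $A+B\subset H\cup\{0\}$, then $|A||B|\le|H|+|B\cap(-A)|$.
\end{thm}

The resulting clique bound was also obtained from the theory of directions by Di Benedetto, Solymosi and White \cite{DSW21}. Cases of equality and small refinements are studied in \cite{Kal25,KYY26,CYY26}. These do not change the order of magnitude $\sqrt{p/d}$.

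A second approach is due to Shkredov \cite{Shk15,Shk16}. The ratios $\lambda$ of differences determined by triples in a clique satisfy $\lambda,\lambda-1\in H$, so there can be only few of them. On the other hand, incidence theorems show that every set determines many. In this way Murphy, Petridis, Roche-Newton, Rudnev and Shkredov \cite[Theorem 16]{MPRRS} bounded the clique number, up to logarithms, by $p^{2/3}d^{-5/3}$ for $d\le p^{1/6}$. They also gave bounds for larger $d$. Their bound is better than $\sqrt{p/d}$ once $d$ exceeds $p^{1/7}$.

\begin{rem}
With the sharp incidence bound in Lemma~\ref{ST}, this counting argument gives $\omega(GP(p,d))\ll\sqrt{p\log p}/d$ for $d\le p^{1/4}$. Indeed, one applies Corollary~\ref{spread} to the indicator function of the $O(p/d^2)$ permitted values of $\lambda$. Shkredov \cite{Shk15} proved this bound for cliques that are subgroups. The scale $\sqrt p/d$ is a natural one: when $d\mid(q+1)$, the $d$-Paley graph on $\F_{q^2}$ has cliques of size about $q/d$ that do not lie in a line \cite{GSY23}. Theorem~\ref{main} goes below this scale by a power of $d$.
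\end{rem}

\subsection{The Paley graph conjecture}
This conjecture predicts that for every $\eps>0$ there is $\delta>0$ such that
\begin{equation}\label{PGC}
\bigg|\sum_{a\in A}\sum_{b\in B}\chi(b-a)\bigg|\le p^{-\delta}|A||B|
\end{equation}
for all large $p$, all nontrivial $\chi$, and all $A,B\subset\F_p$ of size at least $p^\eps$. Karatsuba \cite{Kar92} proved it under the further assumption $|B|\ge p^{1/2+\eps}$. Below that threshold, the known power savings require additive structure in one of the sets; see \cite{Cha08,SS20}. For subgroups $H$ of size at most a fixed power $p^{1-\eta}$, the exact containment $B-A\subset H$ in the unbalanced range is treated in \cite{SV12}.

\subsection{Main results and their implications}
We will prove the following form of Theorem~\ref{main}.

\begin{thm}\label{explicit}
Let $d\ge2$ and $p\equiv1\pmod{2d}$. For every integer $m\ge1$,
\[
\omega(GP(p,d))\ll(\log p)^{\frac1{2m+2}}\Big(\sqrt m\,p^{\frac12}d^{-\frac32+\frac1{2m+2}}+p^{\frac12-\frac1{4m+4}}\Big).
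\]
\end{thm}

For example, when $d$ is of order $p^{1/10}$, the choice $m=1$ gives $p^{3/8}(\log p)^{1/4}$. The Hanson--Petridis bound is then of order $p^{9/20}$.

\begin{proof}[Proof of Theorem~\ref{main}, assuming Theorem~\ref{explicit}]
We may assume that $p$ is large. If $d\ge\log p$, take $m=\lceil1/\eps\rceil$ and $\delta=1/(6m+6)$. Then $p^{-1/(4m+4)}\le d^{-3/2}$, and the bound is $O(\sqrt{mp}\,d^{-3/2+1/(m+1)})$. If $d<\log p$, take $m=\lceil\log\log p\rceil$. Then $(d\log p)^{1/(2m+2)}\le e$ and $p^{-1/(4m+4)}\le d^{-3/2}$, and the bound is $O(\sqrt{mp}\,d^{-3/2})$.
\end{proof}

Applying Theorem~\ref{mixing} to $-A$ and $B$ improves the Hanson--Petridis inequality for sets of comparable size.

\begin{cor}
Let $H$ and $d$ be as in Theorem~\ref{mixing}. If $A+B\subset H\cup\{0\}$, then $\min(|A|,|B|)\ll_\eps\sqrt p/d^{3/2-\eps}$.
\end{cor}

Theorem~\ref{chars} yields a density version of the Paley graph conjecture below Karatsuba's threshold.

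\begin{cor}\label{density}
Let $0<\eps\le1/4$ and $0<\eta<1$, put $\delta=\eps\eta/40$, and let $p$ be sufficiently large. If $|A|\ge p^{1/4+\eps}$ and $|B|\ge p^{1/2-\delta}$, then \eqref{PGC} fails for fewer than $p^\eta$ nontrivial characters $\chi$.
\end{cor}

\begin{proof}
Otherwise, Theorem~\ref{chars} applied to the characters for which it fails gives $p^{-\delta}\ll p^{\delta/4-5\delta/3}$. This is false for large $p$.
\end{proof}

\begin{ex}
In $\F_{q^2}$, take $A=B=\F_q$. There are $q$ nontrivial characters that are trivial on $\F_q^*$, and for each of them the double sum equals $q^2-q$. Moreover, $\F_q$ is a clique in the $d$-Paley graph for every $d\mid(q+1)$. So all three main theorems are false over fields of square order, and any proof has to distinguish these fields from prime fields.
\end{ex}

We outline the proof of Theorem~\ref{main}. To four points $a_i$ of a clique $A$ and four characters $\chi_i$ of $\F_p^*/H$ with trivial product, attach the sum $\sum_x\prod_i\chi_i(x-a_i)$. It essentially depends on the points only through their cross-ratio $\lambda$. By positivity, its average over the points and over the roughly $d^3$ choices of characters is $\gg|A|$. As functions of $\lambda$, however, these $d^3$ sums behave like independent random variables of size $\sqrt p$. Their average is therefore about $\sqrt p/d^{3/2}$ outside a thin set of $\lambda$. The cross-ratios of a subfield can fit inside such a set, but those of a large subset of $\F_p$ cannot.

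The use of high moments to bound an exceptional set is modelled on Burgess's method \cite{Bur62}. The independence argument follows Katz \cite{Kat90} and Fouvry, Kowalski and Michel \cite{FKM15}. What is new is to apply both on the space of cross-ratios.

\section{Main tools}\label{tools}

\subsection{Cross-ratios determined by a set}
The first lemma is not new. It is a case of the Szemer\'edi--Trotter theorem over prime fields. We attribute that theorem, and the device of interpolating with an extra slope variable, from memory to a 2026 preprint of Lewko. We include a full proof, so that nothing depends on this recollection. For related recent work on rich M\"obius transformations, see \cite{Zhi26}.

\begin{lem}\label{ST}
Let $P\subset\F_p^2$ have $N\le p$ points, and let $2\le k\le\sqrt N$ be an integer. Then $O(N^2/k^3)$ nonvertical lines contain at least $k$ points of $P$.
\end{lem}

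\begin{proof}
There are at most $N^2$ such lines, so we may assume $k\ge17$. Put $h=\lceil16N/k^2\rceil$ and $D=kh-1$. Then $h\le17N/k^2$ and $D<p$.

The polynomials $Q(x,y,z)$ of total degree at most $D$ in $x,y$ and degree at most $h$ in $z$ form a space of dimension greater than $k^2h^3/2$. For each $(u,v)\in P$ we require that
\[
T^h\mid Q(u+T,v+zT,z).
\]
The coefficient of $T^i$ has degree at most $h+i$ in $z$. So this imposes at most $2Nh^2\le k^2h^3/8$ linear conditions in all, and a nonzero solution $Q$ exists.

Suppose that the line $y=ax+b$ contains $k$ points of $P$. Then $Q(x,ax+b,a)$ has degree less than $kh$ and has $k$ roots of multiplicity at least $h$, so it is zero. Hence $F(x,ax+b,a)=0$ for some irreducible factor $F$ of $Q$, and we assign the line to $F$. Let $D_F$ and $h_F$ be the degrees of $F$ in $(x,y)$ and in $z$, and put $\partial F=F_x+zF_y$. We count the lines assigned to $F$.

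If $h_F=0$, these lines are components of the curve $F=0$, so there are at most $D_F$ of them.

Suppose that $h_F\ge1$ and $\partial F\ne0$. Since $\partial F$ has smaller degree in $(x,y)$ than $F$, the two are coprime. Their resultant in $z$ is thus a nonzero polynomial in $x,y$ of degree at most $3h_FD_F$. Differentiating $F(x,ax+b,a)=0$ shows that $\partial F(x,ax+b,a)=0$. So the resultant vanishes on every assigned line, and there are at most $3h_FD_F$ of them.

Finally, suppose that $h_F\ge1$ and $\partial F=0$. Then $F(x,zx+c,z)$ has zero derivative and degree less than $p$ in $x$. Hence $F=G(z,y-zx)$ for an irreducible polynomial $G(z,c)$. A point $(u,v)$ lies on at most $h_F$ assigned lines, unless $F(u,v,z)$ is the zero polynomial. In that case $G$ is a scalar multiple of $c+uz-v$, which happens for at most one point. So there are at most $Nh_F/(k-1)$ assigned lines.

Summing over $F$ gives at most $D+3hD+Nh/(k-1)\ll N^2/k^3$ lines.
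\end{proof}

For a quadruple $\ba=(a_1,a_2,a_3,a_4)$ of distinct elements of $\F_p$, its \emph{cross-ratio} is
\[
\lambda(\ba)=\frac{(a_3-a_1)(a_2-a_4)}{(a_3-a_4)(a_2-a_1)}\in\F_p\setminus\{0,1\}.
\]
Given a set $A$, we write $\E_\ba$ for the average over all quadruples of distinct elements of $A$.

\begin{cor}\label{spread}
Let $A\subset\F_p$, and let $n_0$ be an integer with $4\le n_0\le\min(|A|,\sqrt p)$. For every function $\Phi\colon\F_p\setminus\{0,1\}\to[0,\infty)$ and every integer $m\ge1$,
\[
\E_\ba\Phi(\lambda(\ba))\ll\bigg(\frac{\log p}{n_0^2}\sum_\lambda\Phi(\lambda)^{2m}\bigg)^{1/(2m)}.
\]
\end{cor}

\begin{proof}
By averaging over subsets of $A$, we may assume $|A|=n_0$. Let $\nu$ be the probability distribution of $\lambda(\ba)$, and let $\nu_c$ be its distribution conditioned on $a_4=c$. With $y_i=1/(a_i-c)$ we have $\lambda(\ba)=(y_3-y_1)/(y_2-y_1)$.

Put $Y=\{1/(a-c):a\in A\setminus\{c\}\}$. Two triples $(y_i)$ and $(y_i')$ with the same ratio give three distinct points $(y_i,y_i')$ of $Y\times Y$ on a nonvertical line. A line contains at most $|Y|$ points of $Y\times Y$. So Lemma~\ref{ST}, summed over dyadic $k$, shows that there are $O(n_0^4\log p)$ such pairs of triples. Thus $\sum\nu_c^2\ll n_0^{-2}\log p$, and by convexity the same bound holds for $\sum\nu^2$. Finally,
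\[
\sum\nu\Phi\le\Big(\sum\nu\Phi^m\Big)^{1/m}\le\Big(\sum\nu^2\sum\Phi^{2m}\Big)^{1/(2m)}.\qedhere
\]
\end{proof}

This is the only point of the argument at which it matters that the field has prime order.

\subsection{Hypergeometric character sums}
Call a quadruple $w=(\chi_1,\chi_2,\chi_3,\chi_4)$ of multiplicative characters \emph{admissible} if each $\chi_i$ is nontrivial and $\chi_1\chi_2\chi_3\chi_4$ is trivial. For such $w$ and $\lambda\ne0,1$, put
\[
F_w(\lambda)=\sum_{t\in\F_p}\chi_1(t)\chi_2(t-1)\chi_3(t-\lambda).
\]
Weil's bound gives $|F_w(\lambda)|\le2\sqrt p$. For a set $A\subset\F_p$, put $s_\chi(x)=|A|^{-1}\sum_{a\in A}\chi(x-a)$. For a quadruple $\ba$ of distinct points, put
\[
c_i=c_i(\ba)=\frac{(a_2-a_4)(a_1-a_4)}{(a_2-a_1)(a_i-a_4)}\qquad(i=1,2,3).
\]

\begin{lem}\label{reduce}
If $|A|=n\ge4$ and $w$ is admissible, then
\[
\sum_{x\in\F_p}\prod_{i=1}^4s_{\chi_i}(x)=\E_\ba\,\overline{\chi_1(c_1)\chi_2(c_2)\chi_3(c_3)}\,F_w(\lambda(\ba))+O\Big(\frac p{n^2}+1\Big).
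\]
\end{lem}

\begin{proof}
The left side is the average of $\Sigma(\ba)=\sum_x\prod_i\chi_i(x-a_i)$ over all $\ba\in A^4$. If some entry of $\ba$ occurs exactly once, Weil's bound gives $\Sigma(\ba)\ll\sqrt p$. There are $O(n^2)$ other quadruples, and $O(n^3)$ quadruples have a repeated entry. Hence restricting the average to quadruples of distinct elements changes it by $O(p/n^2+\sqrt p/n)=O(p/n^2+1)$.

For such a quadruple, the M\"obius transformation
\[
g(x)=\frac{(x-a_1)(a_2-a_4)}{(x-a_4)(a_2-a_1)}
\]
sends $a_1,a_2,a_3,a_4$ to $0,1,\lambda(\ba),\infty$. It satisfies
\begin{equation}\label{mobius}
g(x)-g(a_i)=c_i\,\frac{x-a_i}{x-a_4}\qquad(i=1,2,3).
\end{equation}
Substitute $t=g(x)$ in $F_w(\lambda(\ba))$ and use $\overline{\chi_1\chi_2\chi_3}=\chi_4$. This gives $\chi_1(c_1)\chi_2(c_2)\chi_3(c_3)\Sigma(\ba)$, apart from the single term $t=g(\infty)$.
\end{proof}

\begin{defn}
The \emph{ratios} of an admissible quadruple $w$ are $\chi_1\chi_3$, $\chi_2\chi_3$ and $\chi_1\chi_2$, in this order. We call $w$ \emph{generic} if at most one of its ratios has order at most $5$. Two admissible quadruples are \emph{equivalent} if each ratio of one equals the corresponding ratio of the other or its inverse. A sequence of quadruples is \emph{matched} if every term is equivalent to a term in another position.
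\end{defn}

The ratios determine $\chi_1^2$, and together with $\chi_1$ they determine $w$. So at most two quadruples have given ratios, and an equivalence class has at most $16$ members. Note also that $\overline{F_w}=F_{\overline w}$, and that $\overline w$ is equivalent to $w$.

Let $U=\mathbb P^1\setminus\{0,1,\infty\}$ over $\F_p$. Fix a prime $\ell\ne p$ and an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$. We identify multiplicative characters with characters of the tame inertia groups in the usual way. The following is the rank two case of Katz's theory of hypergeometric sheaves.

\begin{thm}[{\cite[Theorem 8.4.2]{Kat90}}]\label{katz}
For admissible $w$, the function $-F_w$ is the trace function of a lisse sheaf $\mathcal H_w$ of rank $2$ on $U$. This sheaf is geometrically irreducible, tame, and pure of weight $1$. At $0$, $1$ and $\infty$, the quotient of the two characters of its local monodromy is, up to inversion, $\chi_1\chi_3$, $\chi_2\chi_3$ and $\chi_1\chi_2$, respectively.
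\end{thm}

Up to a constant twist, $\mathcal H_w$ is the hypergeometric sheaf with parameters $\{1,\chi_1\chi_3\}$ and $\{\chi_3,\chi_1\chi_2\chi_3\}$. Admissibility says exactly that these two sets are disjoint.

We also use Deligne's theorem \cite{Del80} in the following form. Suppose that a tame lisse sheaf on $U$ has rank $R$, is pure of weight $2m$, and has no geometric coinvariants. Then the sum of its trace function over $U(\F_p)$ has absolute value at most $Rp^{m+1/2}$. Indeed, only $H^1_c$ is nonzero, and it has dimension $R$ because $U$ has Euler characteristic $-1$.

\begin{lem}\label{indep}
Let $w_1,\dots,w_{2m}$ be generic. For multiplicative characters $\rho,\sigma$, put
\[
S(\rho,\sigma)=\sum_{\lambda\ne0,1}\rho(\lambda)\sigma(\lambda-1)\prod_{j=1}^{2m}F_{w_j}(\lambda).
\]
We always have $|S(\rho,\sigma)|\le4^mp^{m+1}$. The stronger bound $|S(\rho,\sigma)|\le4^mp^{m+1/2}$ holds for all but at most $4^m$ pairs $(\rho,\sigma)$. If the sequence $(w_j)$ is not matched, it holds for all pairs.
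\end{lem}

\begin{proof}
The first bound follows from $|F_w|\le2\sqrt p$. Let $V_j$ be the geometric monodromy representation of $\mathcal H_{w_j}$, and let $V=\bigotimes_jV_j$. The rank one sheaves with trace functions $\rho(\lambda)\sigma(\lambda-1)$ are pairwise geometrically nonisomorphic. By Deligne's theorem, the stronger bound holds unless the dual of this rank one sheaf is a quotient of $V$. Since $\dim V=4^m$, there are at most $4^m$ exceptions. It remains to show that $V$ has no one-dimensional quotient when the sequence is not matched.

We first claim that the Zariski closure of the monodromy on $V_j$ contains $SL(V_j)$. If not, irreducibility leaves two possibilities for its image in $PGL_2$. The image may be $A_4$, $S_4$ or $A_5$, and then all three ratios have order at most $5$. Or it may lie in the normalizer of a maximal torus but not in the torus. This defines a connected double cover of $U$, which is ramified at two of the points $0,1,\infty$. At each of these, a generator of tame inertia is antidiagonal, so the corresponding ratio has order $2$. Both possibilities contradict genericity.

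Let $G$ be the Zariski closure of the monodromy on $\bigoplus_jV_j$. It is reductive, so the derived algebra $\mathfrak g$ of its Lie algebra is semisimple. By the claim, $\mathfrak g$ surjects onto each $\mathfrak{sl}(V_j)$. Thus exactly one simple ideal $\mathfrak s_j$ of $\mathfrak g$ acts nontrivially on $V_j$. This ideal is $G$-stable and is isomorphic to $\mathfrak{sl}(V_j)$ as a representation of $G$.

At a point where the ratio is $\tau$, the characters of local monodromy on $\mathfrak{sl}(V_j)$ are $1,\tau,\tau^{-1}$. Hence $\mathfrak s_i=\mathfrak s_j$ implies that $w_i$ and $w_j$ are equivalent. If some $w_i$ is equivalent to no other term, then $\mathfrak s_i$ acts trivially on every $V_j$ with $j\ne i$. As a representation of $\mathfrak s_i$, the space $V$ is then a sum of copies of $V_i$, so it has no one-dimensional quotient.
\end{proof}

\section{Cliques and dense subgraphs}\label{cliques}

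In this section $H\subset\F_p^*$ is a subgroup of index $d\ge2$, and $\mathcal X$ is the group of the $d$ characters that are trivial on $H$. There are at most $d^3$ admissible quadruples in $\mathcal X^4$. Let $\mathcal W$ be the set of generic ones. At most ten characters have order at most $5$, and at most two quadruples have given ratios. So only $O(d)$ admissible quadruples in $\mathcal X^4$ lie outside $\mathcal W$.

\subsection{Two moment estimates}

\begin{prop}\label{moment}
Let $u,v\in\F_p^*$ and $\Lambda=\{\lambda:\lambda\in uH,\ \lambda-1\in vH\}$. Let $\alpha_w$, for $w\in\mathcal W$, be complex numbers with $|\alpha_w|\le1$. For every integer $m\ge1$,
\[
\sum_{\lambda\in\Lambda}\bigg|\frac1{d^3}\sum_{w\in\mathcal W}\alpha_wF_w(\lambda)\bigg|^{2m}\le C^mp^m\Big(\frac{m^mp}{d^{3m+2}}+\sqrt p\Big),
\]
where $C$ is an absolute constant.
\end{prop}

\begin{proof}
We first show that $\mathcal W^{2m}$ contains at most $(2^{10}md^3)^m$ matched sequences. This is trivial if $m>d^3$, so assume $m\le d^3$. A matched sequence meets $k\le m$ equivalence classes. There are at most $4^m$ choices for the set of positions at which a new class appears. Each of these $k$ positions can be filled in at most $d^3$ ways, and each other position in at most $16m$ ways. The count follows from
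\[
d^{3k}(16m)^{2m-k}\le16^{2m}(md^3)^m.
\]

The indicator function of $\Lambda$ is $d^{-2}\sum_{\rho,\sigma\in\mathcal X}\rho(\lambda/u)\sigma((\lambda-1)/v)$. Insert this, expand the $2m$-th power, and apply Lemma~\ref{indep}. The terms for which the stronger bound holds contribute at most $4^mp^{m+1/2}$. Every other term consists of a matched sequence and one of at most $4^m$ pairs $(\rho,\sigma)$. These terms contribute at most
\[
d^{-6m-2}\cdot(2^{10}md^3)^m\cdot4^m\cdot4^mp^{m+1}.\qedhere
\]
\end{proof}

Let $A\subset\F_p$ with $|A|=n$. For $x\in\F_p$ and $\xi\in\F_p^*/H$, put
\begin{equation}\label{Delta}
\Delta(x,\xi)=\frac1d\sum_{\chi\in\mathcal X\setminus\{1\}}\overline{\chi(\xi)}s_\chi(x)=\frac{\#\{a\in A:x-a\in\xi H\}}n-\frac1d+\frac{1_A(x)}{dn}.
\end{equation}
This is a real number, so every term in the sum
\[
M(A)=\sum_{x\in\F_p}\ \sum_{\xi\in\F_p^*/H}\Delta(x,\xi)^4
\]
is nonnegative. Define the \emph{type} of a quadruple $\ba$ of distinct points to be the list of the cosets of $H$ containing $c_1$, $c_2$, $c_3$, $\lambda(\ba)$ and $\lambda(\ba)-1$. There are at most $d^5$ types.

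\begin{prop}\label{fourth}
Suppose that the quadruples of distinct elements of $A$ have at most $\kappa$ different types. Let $n_0$ be an integer with $4\le n_0\le\min(n,\sqrt p)$. For every integer $m\ge1$,
\[
M(A)\ll\frac p{n^2}+1+\frac{\sqrt p}{d^2}+\sqrt p\,\bigg(\frac{\kappa\log p}{n_0^2}\Big(\frac{m^mp}{d^{3m+2}}+\sqrt p\Big)\bigg)^{1/(2m)}.
\]
\end{prop}

\begin{proof}
Expand the fourth power and sum over $\xi$. By orthogonality,
\[
M(A)=\frac1{d^3}\sum_w\sum_{x\in\F_p}\prod_{i=1}^4s_{\chi_i}(x),
\]
where $w$ runs over the admissible quadruples in $\mathcal X^4$. Apply Lemma~\ref{reduce}, and discard the $O(d)$ nongeneric quadruples using $|F_w|\le2\sqrt p$. This gives
\[
M(A)\le\E_\ba\bigg|\frac1{d^3}\sum_{w\in\mathcal W}\overline{\chi_1(c_1)\chi_2(c_2)\chi_3(c_3)}\,F_w(\lambda(\ba))\bigg|+O\Big(\frac p{n^2}+1+\frac{\sqrt p}{d^2}\Big).
\]

The type of $\ba$ determines the coefficients in this sum, and it also determines a set $\Lambda$ as in Proposition~\ref{moment} which contains $\lambda(\ba)$. For each type $\tau$ that occurs, let $\Phi_\tau(\lambda)$ be the absolute value of the corresponding sum for $\lambda\in\Lambda$, and let it be zero elsewhere. Put $\Phi=\max_\tau\Phi_\tau$. The average above is at most $\E_\ba\Phi(\lambda(\ba))$. Moreover, $\sum_\lambda\Phi^{2m}\le\sum_\tau\sum_\lambda\Phi_\tau^{2m}$, which is at most $\kappa$ times the bound in Proposition~\ref{moment}. Corollary~\ref{spread} completes the proof.
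\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{explicit}]
Let $A$ be a clique of size $n$. We may assume $n\ge4$, and the trivial bound gives $n\le\sqrt p$. For $x\in A$, equation \eqref{Delta} gives $\Delta(x,1)=(1-1/d)(1-1/n)\ge1/4$. Hence $M(A)\gg n$.

By \eqref{mobius}, each of $c_1$, $c_2$, $c_3$, $\lambda(\ba)$ and $\lambda(\ba)-1$ is a product of differences $a_i-a_j$ and their inverses. All of them therefore lie in $H$, and Proposition~\ref{fourth} applies with $\kappa=1$ and $n_0=n$. It follows that either $n\ll p^{1/3}+\sqrt p/d^2$, or
\[
n^{2m+2}\le C^mp^m(\log p)\Big(\frac{m^mp}{d^{3m+2}}+\sqrt p\Big)
\]
for an absolute constant $C$. In the second case, taking $(2m+2)$-th roots gives the theorem. In the first case the theorem holds because $\frac12-\frac1{4m+4}\ge\frac38$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mixing}]
We may assume that $\eps\le1$ and that $p$ is large. Take $m=\lceil4/\eps\rceil$ and $\delta=1/(6m+4)$, so that $\sqrt p\le pd^{-3m-2}$. Apply Proposition~\ref{fourth} with $\kappa=d^5$ and $n_0=\lfloor\min(n,\sqrt p)\rfloor$. Then $p/n^2\le d^4\le\sqrt p/d^2$. Since $\log p\le d$, we also have
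\[
\frac{\kappa\log p}{n_0^2}\cdot\frac p{d^2}\ll d^8.
\]
Therefore $M(A)\ll\sqrt{mp}\,d^{-3/2+4/m}\ll_\eps\sqrt p\,d^{-3/2+\eps}$. By H\"older's inequality,
\[
\frac1{|B|}\sum_{b\in B}|\Delta(b,1)|\le\Big(\frac{M(A)}{|B|}\Big)^{1/4}.
\]
The theorem now follows from \eqref{Delta}. The last term there is at most $d/\sqrt p$, which is smaller than the stated error because $|B|\le p$ and $d\le p^{1/28}$.
\end{proof}

\section{Character sums over arbitrary families of characters}\label{families}

For a general family $\Psi$, the factors $\chi_i(c_i)$ in Lemma~\ref{reduce} take too many values for a union bound over types. We remove them by passing to an operator norm.

\begin{proof}[Proof of Theorem~\ref{chars}]
Let $n=|A|$, and put
\[
R=\sum_{x\in\F_p}\bigg(\frac1N\sum_{\chi\in\Psi}|s_\chi(x)|^2\bigg)^2.
\]
By H\"older's inequality, the left side of the theorem is at most $n|B|^{3/4}R^{1/4}$. It therefore suffices to prove $R\ll\sqrt p\,N^{-\eps/6}$.

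For $\chi,\psi\in\Psi$, the quadruple $w(\chi,\psi)=(\chi,\overline\chi,\psi,\overline\psi)$ is admissible, with ratios $\chi\psi$, $\overline\chi\psi$ and $1$. For each $\chi$ it is generic for all but at most $20$ characters $\psi$. Let $\mathbf F(\lambda)$ be the $N\times N$ matrix whose $(\chi,\psi)$ entry is $F_{w(\chi,\psi)}(\lambda)$ when $w(\chi,\psi)$ is generic, and zero otherwise. For this quadruple, the coefficient in Lemma~\ref{reduce} is $\chi(c_2/c_1)\overline{\psi(c_3)}$. It is the product of a unimodular function of $\chi$ and a unimodular function of $\psi$. Writing $\|\cdot\|$ for the operator norm, we obtain
\begin{equation}\label{Rbound}
R\le\frac1N\,\E_\ba\|\mathbf F(\lambda(\ba))\|+O\Big(\frac p{n^2}+1+\frac{\sqrt p}N\Big).
\end{equation}

Let $m=1+\lceil\log p/\log N\rceil$. Since $(\log p)^2\le N<p$ and $p$ is large,
\begin{equation}\label{mchoice}
m\le\frac{3\log p}{\log N},\qquad8m\le\sqrt N,\qquad N^{m-1}\ge p.
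\end{equation}
We have $\|\mathbf F\|^{2m}\le\operatorname{tr}(\mathbf F\mathbf F^*)^m$. The trace is a sum, over the cyclic sequences $(\chi_1,\psi_1,\dots,\chi_m,\psi_m)\in\Psi^{2m}$ for which all the quadruples below are generic, of the products
\[
\prod_{j=1}^mF_{w(\chi_j,\psi_j)}\,\overline{F_{w(\chi_{j+1},\psi_j)}},\qquad\chi_{m+1}=\chi_1.
\]

We count the sequences for which these $2m$ quadruples are matched. Write $[\chi]=\{\chi^2,\chi^{-2}\}$. At most four characters have a given value of $[\chi]$. The product and the quotient of the first two ratios of $w(\chi,\psi)$ are $\psi^2$ and $\chi^2$. So the equivalence class of $w(\chi,\psi)$ determines the unordered pair $\{[\chi],[\psi]\}$.

In the matched case, the closed walk $[\chi_1],[\psi_1],\dots,[\chi_m],[\psi_m]$ thus uses each of its edges at least twice. It has at most $m$ distinct edges, and hence $k\le m+1$ distinct vertices. There are at most $4^m$ choices for the positions at which a new vertex appears. Each of these can be filled in at most $N$ ways, and each other position in at most $4k\le8m$ ways. By \eqref{mchoice}, the number of such sequences is at most
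\[
4^mN^{m+1}(8m)^{m-1}\le4^mN^{2m}p^{-1/2}.
\]
Lemma~\ref{indep}, with $\rho$ and $\sigma$ trivial, now gives
\[
\sum_{\lambda\ne0,1}\|\mathbf F(\lambda)\|^{2m}\le2\cdot16^mN^{2m}p^{m+1/2}.
\]

Apply Corollary~\ref{spread} with $n_0=\lfloor p^{1/4+\eps}\rfloor$. For large $p$ we have $n_0^{-2}\sqrt p\log p\le p^{-\eps}$, so
\[
\frac1N\,\E_\ba\|\mathbf F(\lambda(\ba))\|\ll\sqrt p\cdot p^{-\eps/(2m)}\le\sqrt p\,N^{-\eps/6}.
\]
The error terms in \eqref{Rbound} satisfy the same bound, because $p/n^2\le p^{1/2-2\eps}$ and $N<p$. This completes the proof.
\end{proof}

\end{document}
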